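\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vx}{\ov{x}}
\newcommand{\sps}{\ensuremath{\sum\bigwedge\sum}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chara}{char}

\title{Simple Proofs of Lower Bounds for the Ideal Proof System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the lower bounds of Forbes, Shpilka, Tzameret and Wigderson for the \emph{Ideal Proof System (IPS)} over depth-3 powering formulas, read-once oblivious algebraic branching programs, and multilinear formulas. The axioms and fields are theirs, and each bound is at least as strong as theirs. No circuit lower bound is used as a black box.

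For the subset-sum axioms, one matrix factorization shows that a linear refutation has full rank. We then average this rank over all partitions of the variables, so that a single induction handles multilinear formulas of every depth.

For non-linear refutations, we replace the theory of lower bounds for multiples by two direct arguments. For branching programs, the invariance of $x^2-x$ under $x\mapsto 1-x$ exposes a large diagonal matrix. For powering formulas, we find $3^n$ independent polynomials in a space whose dimension is at most $2^n$ times the size of the refutation.
\end{abstract}

\section{Introduction}

Since the work of Cook and Reckhow~\cite{CR}, a central task of proof complexity has been to find contradictions with no short refutation in a given proof system. In the Ideal Proof System of Grochow and Pitassi~\cite{GP} a refutation is an algebraic circuit, so one can hope to succeed whenever the circuit comes from a well-understood class. Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW} achieved this for three such classes. Their proofs pass through several complexity measures and import substantial theorems from circuit complexity. Here we prove the same IPS lower bounds from elementary linear algebra.

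We recall the proof system in Section~\ref{sec:ips} and the circuit classes in Section~\ref{sec:classes}. Section~\ref{sec:results} states the theorem and compares our proof with earlier ones.

\subsection{Algebraic Proof Systems}\label{sec:ips}

\begin{definition}[Grochow--Pitassi~\cite{GP}]
An \textbf{IPS refutation} of $f_1,\ldots,f_k\in\F[x_1,\ldots,x_n]$ is a circuit $C(\vx,\ov y,\ov w)$ satisfying the polynomial identities
\[
C(\vx,\ov0,\ov0)=0,\qquad C(\vx,f_1,\ldots,f_k,x_1^2-x_1,\ldots,x_n^2-x_n)=1 .
\]
It is \textbf{linear} if it has degree at most $1$ in each $y_j$.
\end{definition}

A refutation certifies that the $f_j$ have no common zero in $\bits^n$. Our linear refutations form the system IPS$_{\mathrm{LIN}'}$ of~\cite{FSTW}. This contains their IPS$_{\mathrm{LIN}}$, which also requires linearity in $\ov w$.

\subsection{Algebraic Circuit Classes}\label{sec:classes}

A \textbf{depth-3 powering formula}, or \sps{} formula, is a linear combination of powers $\ell_j^{d_j}$ of affine functions $\ell_j$. Its size is $\sum_j(d_j+1)$.

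A \textbf{read-once oblivious algebraic branching program (roABP)} is a product of matrices, one for each variable in some order, beginning with a row and ending with a column. The entries of each matrix are polynomials in its own variable. The \textbf{width} $r$ is the largest dimension of a matrix, the \textbf{degree} $\delta$ is the largest degree of an entry, and the size is $r\delta$.

A \textbf{multilinear formula} is a tree with variables and scalars at the leaves, whose gates take linear combinations or products of any fan-in, and in which every gate computes a multilinear polynomial. Its size is the number of leaves. Its \textbf{product-depth} is the largest number of product gates on a path from a leaf to the root.

These sizes omit some factors that are counted in~\cite{FSTW}, which only strengthens the lower bounds.

\subsection{Our Results and Techniques}\label{sec:results}

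The following theorem collects the main results of~\cite{FSTW}, namely Corollaries 5.10, 5.15, 7.2 and 7.3 there. A hypothesis $\chara(\F)>k$ always allows characteristic zero.

\begin{theorem*}[Corollaries~\ref{res:fixed} and~\ref{res:any}, Propositions~\ref{res:pow} and~\ref{res:roabp}]
The following systems have no boolean solution, and their IPS refutations obey the stated bounds.
\begin{enumerate}
\item Let $\chara(\F)>n$ and $\beta\notin\{0,\ldots,n\}$. A linear refutation of $\sum_{i=1}^n u_iv_i-\beta$ needs size $2^n$ as a \sps{} formula, and width $2^n$ as an roABP reading $\ov u$ before $\ov v$.

\item Let $\chara(\F)>\binom{2n}{2}$ and $\beta\notin\{0,\ldots,\binom{2n}{2}\}$. A linear refutation of $\sum_{1\le i<j\le 2n}z_{i,j}x_ix_j-\beta$ needs width $2^n$ as an roABP in any order. Any refutation by a multilinear formula needs size $n^{\Omega(\log n)}$, and size $n^{\Omega((n/\log n)^{1/d}/d)}$ in product-depth $d$.

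\item Let $\chara(\F)=0$. Any \sps{} refutation of $x_1\cdots x_n,\ \sum_i x_i-n$ has size $2^{\Omega(n)}$.

\item Let $\chara(\F)>n$. Any roABP refutation of $\prod_{i<j}(x_i+x_j-1),\ \sum_i x_i-n$, in any order, has size $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem*}

The last exponent in part 2 is divided by $d$, where~\cite{FSTW} has $d^2$.

\subsubsection{The Subset-Sum Axioms}

As in~\cite{FSTW}, a linear refutation of $f$ yields a circuit for $1/f$ on the boolean cube, and the $z_{i,j}$ serve to select a matching across any given partition. The original proof then establishes an exact degree bound and converts it to a rank bound through multilinearization, evaluation dimension and leading monomials. We instead factor the matrix of values of $1/f$ into triangular and diagonal matrices. Such factorizations are classical (Wilf~\cite{Wil}, Lindstr\"om~\cite{Lin}; see Buhrman and de Wolf~\cite{BW} for their role in communication complexity). The diagonal entries are, up to sign, the coefficients found in~\cite[Proposition B.1]{FSTW}.

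The deeper step in part 2 is that full rank forces large multilinear formulas. For this,~\cite{FSTW} quotes the theorems of Raz~\cite{Raz09} and Raz and Yehudayoff~\cite{RY}. Their usual proofs (see also~\cite{SY,CLS}) first decompose the formula into structured products, with one decomposition for unbounded depth and another for bounded depth. Probability estimates and a union bound then give a partition under which all the products have low rank. We instead take the \emph{expected} normalized rank as the complexity measure. When the variables choose sides independently, this expectation is subadditive and exactly multiplicative, so we can induct directly on the formula. The use of unbalanced factors under a random partition is due to Raz. Normalized rank comes from Nisan and Wigderson~\cite{NW}, and recursion into a large factor is familiar from~\cite{RY,LST,KS}. Kush and Saraf~\cite{KS} obtain an exponent with the same $1/d$ factor for set-multilinear formulas.

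\subsubsection{Non-Linear Refutations}

For parts 3 and 4 we keep the observation of~\cite{FSTW} that a refutation yields a nonzero multiple $P$ of the first axiom. Forming $P$ substitutes $x_i^2-x_i$ for $w_i$, which takes the circuit out of its class. The original proofs therefore show that all nonzero multiples are hard for a larger class. Part 3 uses a theorem of Forbes~\cite{For} on powers of arbitrary quadratics. Part 4 uses a sparsity bound for multiples, a theory of leading diagonals, and the structure theorem for read-$k$ oblivious branching programs of Anderson, Forbes, Saptharishi, Shpilka and Volk~\cite{AFSSV}.

We avoid these tools by using the form of $x_i^2-x_i$. It takes the same value at $t$ and $1-t$, so on a grid of such pairs the $w_i$ are constants and the roABP stays read-once. On that grid the matrix of $P$ is diagonal. Also, $x_i^2-x_i$ is univariate with an affine derivative. This lets us run Kayal's shifted partial derivative method~\cite{Kay}, applied to leading monomials as in~\cite{For}, with multilinear cofactors only. The whole computation becomes a comparison of $3^n$ with $2^n$.

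\subsubsection{Subsequent Work}

Both methods of~\cite{FSTW} have been extended to further axioms, circuit classes and fields~\cite{AF,GHT,HLT24,BLRS,CGMS,BHLS}. The multilinear formula bounds of~\cite{HLT24,BHLS} again invoke Raz's theorem. Elbaz, Govindasamy, Lu and Tzameret~\cite{EGLT} prove finite-field analogues of the roABP bounds by simpler arguments, after changing the axioms. Hakoniemi, Limaye and Tzameret~\cite{HLT26} obtain CNFs that are hard for linear roABP refutations, using monotone span program lower bounds. We know of no earlier proof of the theorem above that dispenses with the imported circuit lower bounds.

\subsection{Organization}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:rank} bounds the rank of small circuits. Parts 1 and 2 are proved in Section~\ref{sec:linear}, and parts 3 and 4 in Section~\ref{sec:nonlinear}. Section~\ref{sec:discussion} lists two questions.

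\section{Notation}\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$, and $\vx^2-\vx$ for the tuple of boolean axioms $x_i^2-x_i$. For $S\subseteq[n]$, let $\ov1_S$ be its indicator vector, $x_S=\prod_{i\in S}x_i$, and $\partial_S=\prod_{i\in S}\partial/\partial x_i$. Implied constants are absolute. In particular, they depend on neither the field nor the depth.

\section{Rank Bounds for Algebraic Circuits}\label{sec:rank}

In this section $\K$ is any field and $X$ is a finite set of variables.

\subsection{Evaluation Matrices and roABPs}

For $h\in\K[X]$ and $U\subseteq X$, the \textbf{evaluation matrix} $M_U(h)$ lists the values of $h$ on $\bits^X$. Its rows are indexed by the assignments to $U$, and its columns by the assignments to $X\setminus U$.

Cutting the matrix product of a width-$r$ roABP at any point writes its output as
\begin{equation}\label{eq:cut}
\sum_{k=1}^r L_kR_k ,
\end{equation}
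where the $L_k$ involve only variables before the cut and the $R_k$ only variables after it. So the evaluation matrix across the cut has rank at most $r$, even after some variables are fixed to constants.

\subsection{Multilinear Formulas}

A formula has no distinguished cut, so we average over all of them.

\begin{definition}
The \textbf{average rank} of $h\in\K[X]$ is $\mu_X(h)=2^{-|X|/2}\,\E_U[\rank M_U(h)]$, where $U$ is uniform among all subsets of $X$.
\end{definition}

\begin{lemma}\label{res:mu}
There is an absolute constant $c>0$ such that the following hold for all $h\in\K[X]$, where $m=|X|$.
\begin{enumerate}
\item $\mu_X(\alpha h+\alpha'h')\le\mu_X(h)+\mu_X(h')$ for $h'\in\K[X]$ and $\alpha,\alpha'\in\K$.
\item $\mu_{X\cup Y}(hh')=\mu_X(h)\,\mu_Y(h')$ for $h'\in\K[Y]$ with $Y$ disjoint from $X$.
\item $\mu_X(h)\le(1+m)^{-c}$, and if $h$ is affine then $\mu_X(h)\le e^{-cm}$.
\end{enumerate}
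\end{lemma}
\begin{proof}
\underline{(1):} Rank is subadditive.

\underline{(2):} The matrix $M_U(hh')$ is the Kronecker product of $M_{U\cap X}(h)$ and $M_{U\cap Y}(h')$, so the ranks multiply. The sets $U\cap X$ and $U\cap Y$ are independent and uniform, so the expectations multiply too.

\underline{(3):} This is trivial for $m=0$, so let $m\ge1$. The dimensions of $M_U(h)$ give
\[
\mu_X(h)\le\sum_k\Pr[|U|=k]\cdot2^{-|k-m/2|}.
\]
Each probability is $O(m^{-1/2})$ and $\sum_k2^{-|k-m/2|}\le3$, so $\mu_X(h)=O(m^{-1/2})$. If $h$ is affine then every $M_U(h)$ has rank at most $2$, so $\mu_X(h)\le2^{1-m/2}$. This proves both claims with $c=1/4$ for all large $m$. Finally, $\Pr[|U|=m/2]\le1/2$, so $\mu_X(h)\le(1+2^{-1/2})/2<1$. Decreasing $c$ thus covers the finitely many remaining $m$.
\end{proof}

At a product gate we will recurse into the factor with the most variables and apply (3) to the others. To record the total gain, let $\lambda(t)=\ln(1+t)/t$, which is decreasing and at most $1$ for $t>0$. For $m,d\ge1$ define
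\begin{equation}\label{eq:phi}
\Phi_d(m)=\min\Big\{m_d+\sum_{i=2}^d(m_{i-1}-m_i)\lambda(m_i)\Big\},
\end{equation}
where the minimum is over integer chains $m=m_1\ge m_2\ge\cdots\ge m_d\ge1$. The constant chain shows that $\Phi_d(m)\le m$.

\begin{proposition}\label{res:formula}
Let $m=|X|\ge1$ and $d\ge1$. If $h\in\K[X]$ has a multilinear formula of size $s$ and product-depth at most $d$, then $\mu_X(h)\le s\,e^{-c\Phi_d(m)}$.
\end{proposition}
\begin{proof}
We induct on the number of nodes, using Lemma~\ref{res:mu}. We may assume $h\ne0$. We may also assume that only variables of $X$ occur, by setting any others to zero.

\underline{leaf:} Here $h$ is affine, so $\mu_X(h)\le e^{-cm}$.

\underline{sum:} Add the bounds for the children, whose sizes sum to $s$.

\underline{product:} Let $h=h_1\cdots h_t$. As $h$ is nonzero and multilinear, no two $h_j$ depend on a common variable. So $X$ has a partition into possibly empty sets $X_j$ with $h_j\in\K[X_j]$, and $\mu_X(h)=\prod_j\mu_{X_j}(h_j)$. If $d=1$, each $h_j$ is affine and this product is at most $e^{-cm}$. Otherwise let $X_1$ be a largest part and $k=|X_1|\ge1$. Then $\ln(1+|X_j|)\ge|X_j|\lambda(k)$ for all $j$. Applying induction to $h_1$ and (3) to the other factors,
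\[
\mu_X(h)\le s\,e^{-c\Phi_{d-1}(k)}\cdot e^{-c(m-k)\lambda(k)}\le s\,e^{-c\Phi_d(m)}.\qedhere
\]
\end{proof}

The bounds of Raz and of Raz and Yehudayoff now follow from two estimates of the same sum.

\begin{corollary}\label{res:fullrank}
Let $|X|=2n$, and suppose $h\in\K[X]$ has $\rank M_U(h)=2^n$ whenever $|U|=n$. Then any multilinear formula for $h$ has size $n^{\Omega(\log n)}$. If its product-depth is at most $d$, where $d\ge1$, then it has size $n^{\Omega((n/\log n)^{1/d}/d)}$.
\end{corollary}
\begin{proof}
Take a formula of size $s$ and product-depth at most $d$. Let $N=2n$ be large, and fix a chain attaining $\Phi=\Phi_d(N)$.

\underline{any depth:} In~\eqref{eq:phi}, each integer $k\in(m_i,m_{i-1}]$ contributes $\lambda(m_i)\ge\lambda(k)$, and each $k\in[m_d]$ contributes $1\ge\lambda(k)$. Hence
\[
\Phi\ge\sum_{k=1}^N\frac{\ln(1+k)}{k}\ge\int_1^{N+1}\frac{\ln t}{t}\,dt=\tfrac12\ln^2(N+1).
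\]
By hypothesis $\mu_X(h)\ge\Pr[|U|=n]\ge1/(N+1)$. So Proposition~\ref{res:formula} gives $\ln s\ge c\Phi-\ln(N+1)\ge c\Phi/2$, and the first claim follows.

\underline{depth $d$:} Let $R=(N/\ln N)^{1/d}>1$. It suffices to show $\Phi\ge R\ln N/(2d)$. Put $\tau_i=N/R^{i-1}$, so that $\tau_1=m_1$ and $\tau_d=R\ln N\ge N^{1/d}$. If $m_d\ge\tau_d$ we are done. Otherwise the first $i$ with $m_i<\tau_i$ gives
\[
\Phi\ge(m_{i-1}-m_i)\lambda(m_i)\ge(\tau_{i-1}-\tau_i)\lambda(\tau_i)=(R-1)\ln(1+\tau_i)\ge(R-1)\frac{\ln N}{d}.
\]
The first estimate also gives $\Phi\ge(\ln N)/d$. Adding the two inequalities finishes the proof.
\end{proof}

\section{Lower Bounds for Linear-IPS via a Matrix Factorization}\label{sec:linear}

\subsection{The Strategy}

We begin with the reduction of~\cite[Section 5.1]{FSTW}.

\begin{lemma}\label{res:inverse}
If $C(\vx,y,\ov w)$ is a linear refutation of a single polynomial $f$, then $g=C(\vx,1,\ov0)$ equals $1/f$ on the boolean cube.
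\end{lemma}
\begin{proof}
Linearity and $C(\vx,0,\ov0)=0$ give $C(\vx,y,\ov0)=yg$. The boolean axioms vanish on the cube, so there $1=C(\vx,f,\ov0)=fg$.
\end{proof}

\subsection{Rank in a Fixed Partition}

\begin{proposition}\label{res:matrix}
Let $\chara(\F)>n$ and $\beta\in\F\setminus\{0,\ldots,n\}$. Then the matrix $M=\big(\frac{1}{|S\cap T|-\beta}\big)_{S,T\subseteq[n]}$ is invertible.
\end{proposition}
\begin{proof}
Fix $t\in\{0,\ldots,n\}$ and put $a_k=\prod_{j=0}^{k-1}\frac{t-j}{\beta-j}$. Then $a_0=1$, $a_{t+1}=0$ and $a_k-a_{k+1}=(\beta-t)\frac{a_k}{\beta-k}$. Summing over $0\le k\le t$ gives
\[
\frac1{\beta-t}=\sum_{k=0}^t\binom tk\gamma_k,\qquad\text{where }\gamma_k=\frac{k!}{\beta(\beta-1)\cdots(\beta-k)}\ne0 .
\]
Thus $M_{S,T}=-\sum_{A\subseteq S\cap T}\gamma_{|A|}$. That is, $M=-Z\Gamma Z^{\mathsf T}$, where $\Gamma$ is diagonal with entries $\gamma_{|A|}$, and $Z_{S,A}$ is $1$ if $A\subseteq S$ and $0$ otherwise. With sets ordered by size, $Z$ is triangular with unit diagonal.
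\end{proof}

\begin{corollary}\label{res:fixed}
Let $\chara(\F)>n$ and $\beta\in\F\setminus\{0,\ldots,n\}$. Then $\sum_{i=1}^nu_iv_i-\beta$ has no boolean zero. A linear refutation of it needs size $2^n$ as a \sps{} formula, and width $2^n$ as an roABP reading $\ov u$ before $\ov v$.
\end{corollary}
\begin{proof}
On the cube the sum lies in $\{0,\ldots,n\}$, so it is not $\beta$. The polynomial $g$ of Lemma~\ref{res:inverse} has evaluation matrix $M$ across $\ov u\,|\,\ov v$, of rank $2^n$. For roABPs apply~\eqref{eq:cut}. For \sps{} formulas, the binomial theorem shows that each power $(\ell(\ov u)+\ell'(\ov v))^{d}$ contributes rank at most $d+1$.
\end{proof}

\subsection{Rank in any Variable Partition}

\begin{corollary}\label{res:any}
Let $\chara(\F)>\binom{2n}2$ and $\beta\in\F\setminus\{0,\ldots,\binom{2n}2\}$. Then $\sum_{1\le i<j\le2n}z_{i,j}x_ix_j-\beta$ has no boolean zero. A linear roABP refutation of it, in any order, has width at least $2^n$. A multilinear formula refutation has size $n^{\Omega(\log n)}$, and size $n^{\Omega((n/\log n)^{1/d}/d)}$ in product-depth $d$.
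\end{corollary}
\begin{proof}
On the cube the sum lies in $\{0,\ldots,\binom{2n}2\}$, so it is not $\beta$. A multilinear refutation is linear, so in both models Lemma~\ref{res:inverse} gives a polynomial $g(\vx,\ov z)$ by fixing variables to constants. Let $U$ be any $n$ of the variables $\vx$, and let $\ov\alpha$ be the indicator vector of a perfect matching between $U$ and the other $n$. Up to the order of rows and columns, $M_U(g(\vx,\ov\alpha))$ is the invertible matrix $M$ of Proposition~\ref{res:matrix}.

\underline{roABPs:} Take $U$ to be the first $n$ of the variables $\vx$ that are read, and apply~\eqref{eq:cut}.

\underline{multilinear formulas:} Regard the formula for $g$ as a multilinear formula in $\vx$ over $\K=\F(\ov z)$. For each $U$ of size $n$, the determinant of $M_U(g)$ is a polynomial in $\ov z$ that is nonzero at $\ov\alpha$. So $M_U(g)$ has rank $2^n$ over $\K$, and Corollary~\ref{res:fullrank} applies.
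\end{proof}

\section{Lower Bounds for IPS via the Boolean Axioms}\label{sec:nonlinear}

We now drop the assumption of linearity. In this section $f$ is $x_1\cdots x_n$ or $\prod_{i<j}(x_i+x_j-1)$. When $\chara(\F)>n$, the only boolean zero of $\sum_ix_i-n$ is $\ov1$. Since $f(\ov1)=1$, the system $f,\ \sum_ix_i-n$ has no boolean solution. We start from the multiple of $f$ considered in~\cite[Lemma 7.1]{FSTW}.

\begin{lemma}\label{res:multiple}
Let $C(\vx,y_1,y_2,\ov w)$ refute $f,\ \sum_ix_i-n$, and put
\[
P(\vx)=1-C\big(\vx,\,0,\,\textstyle\sum_ix_i-n,\,\vx^2-\vx\big).
\]
Then $f$ divides $P$, and $P(\ov1)=1$.
\end{lemma}
\begin{proof}
Replacing the argument $0$ by $f$ leaves $P$ unchanged modulo $f$ and turns it into $1-1=0$. Also, $P(\ov1)=1-C(\ov1,0,0,\ov0)=1$.
\end{proof}

\subsection{Depth-3 Powering Formulas}

\begin{proposition}\label{res:pow}
Let $\chara(\F)=0$. Any \sps{} refutation of $x_1\cdots x_n,\ \sum_ix_i-n$ has size $s\ge(3/2)^n$.
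\end{proposition}
\begin{proof}
With $P$ as in Lemma~\ref{res:multiple}, consider the $3^n$ polynomials $x_T\,\partial_SP$, for disjoint $S,T\subseteq[n]$.

\underline{they are independent:} The polynomial $P$ is nonzero, and each of its monomials contains every variable. So $x_T\partial_S$ multiplies each term of $P$ by a positive integer and adds $\ov1_T-\ov1_S$ to its exponent vector. These $3^n$ shifts are distinct, so the lexicographically leading monomials of the $3^n$ polynomials are distinct.

\underline{they span dimension at most $s2^n$:} Let $C$ be a linear combination of the powers $\ell_j^{d_j}$. The substitution defining $P$ turns $\ell_j$ into $Q_j=\sum_iq_{j,i}(x_i)$, for univariates $q_{j,i}$ of degree at most $2$. Now $x_T\,\partial_SQ_j^{d_j}$ is zero if $|S|>d_j$, and otherwise it is a scalar multiple of
\[
Q_j^{d_j-|S|}\cdot x_T\prod_{i\in S}q_{j,i}'(x_i).
\]
The factor after the power of $Q_j$ is multilinear, because $S$ and $T$ are disjoint. The summand $1$ of $P$ contributes $x_T$ or $0$. So all the $x_T\,\partial_SP$ lie in the span of the $s2^n$ polynomials $Q_j^k\,x_A$ with $0\le k\le d_j$ and $A\subseteq[n]$.

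Hence $3^n\le s2^n$.
\end{proof}

\subsection{Read-Once Oblivious Algebraic Branching Programs}

\begin{proposition}\label{res:roabp}
Let $n\ge2$ and $\chara(\F)>n$. If an roABP of width $r$ and degree $\delta$, in any order, refutes $\prod_{i<j}(x_i+x_j-1),\ \sum_ix_i-n$, then $r(\delta+1)\ge2^{\lfloor n/2\rfloor}-1$. In particular, its size is $2^{\Omega(n)}$.
\end{proposition}
\begin{proof}
The system is symmetric, so assume that $x_1,\ldots,x_n$ are read in this order, with $y_1,y_2,\ov w$ interleaved arbitrarily. Let $m=\lfloor n/2\rfloor$, and fix $x_n=1$ if $n$ is odd. Take new indeterminates $t_1,\ldots,t_m$ and form the grid
\[
G=\{t_1,1-t_1\}\times\cdots\times\{t_m,1-t_m\}.
\]
With $P$ as in Lemma~\ref{res:multiple}, consider the matrix $\big(P(\ov a,\ov b)\big)_{\ov a,\ov b\in G}$ over $\F(\ov t)$. Here $\ov a$ is assigned to $x_1,\ldots,x_m$ and $\ov b$ to $x_{m+1},\ldots,x_{2m}$.

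\underline{the rank is $2^m$:} If $\ov a\ne\ov b$ then $a_i+b_i=1$ for some $i$. The factor $x_i+x_{m+i}-1$ of $P$ then vanishes, so the matrix is diagonal. A diagonal entry $P(\ov a,\ov a)$ is a polynomial in $\ov t$. Some boolean value of $\ov t$ makes $\ov a=\ov1$, and there this polynomial takes the value $P(\ov1)=1$. So every diagonal entry is nonzero.

\underline{the rank is at most $1+r(\delta+1)$:} As $(1-t)^2-(1-t)=t^2-t$, the tuple $\vx^2-\vx$ has the same value at all points $(\ov a,\ov b)$. Fix $\ov w$ to this value, fix $y_1=0$, and cut the roABP just after $x_m$. By~\eqref{eq:cut},
\[
P(\ov a,\ov b)=1-\sum_{k=1}^rL_k(\ov a,y_2)\,R_k(\ov b,y_2)
\qquad\text{at }y_2=\sigma(\ov a)+\sigma(\ov b),
\]
where $\sigma(\ov a)=\sum_{i=1}^m(a_i-1)$. The variable $y_2$ occurs on only one side of the cut, with degree at most $\delta$. If it is on the left, expanding $L_k$ in powers of $\sigma(\ov b)$ writes the $k$-th summand as a sum of $\delta+1$ matrices of rank at most one. If it is on the right, expand $R_k$ in powers of $\sigma(\ov a)$. The constant $1$ adds at most one to the rank.

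Comparing the two bounds gives the inequality. A refutation is not constant, so $\delta\ge1$ and the size $r\delta$ is at least $(2^m-1)/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved the IPS lower bounds of~\cite{FSTW} directly. That paper also contains upper bounds, and lower bounds for arbitrary multiples with applications to identity testing. We neither use nor reprove those results. The arguments above suggest two questions.

\begin{enumerate}
\item The grid in Proposition~\ref{res:roabp} makes the boolean axioms constant, whatever the other axioms are. Can it give a lower bound for non-linear roABP refutations of axioms that themselves have small roABPs?

\item Full rank alone cannot force multilinear formulas beyond size $n^{O(\log n)}$~\cite{Raz06}. On the other hand, the inverse of the axiom in Corollary~\ref{res:any} encodes the clique polynomial~\cite{BHLS}. Do multilinear formula refutations of this axiom require exponential size?
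\end{enumerate}

\end{document}
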